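\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage{a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inr}[1]{\left\langle #1 \right\rangle}
\newcommand{\IND}{\mathbf{1}}
\newcommand{\op}{{\rm op}}
\newcommand{\dis}{{\rm dis}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Assumption}{Assumption}[section]
\numberwithin{equation}{section}

\begin{document}
\title{A sharp Dvoretzky-Milman Theorem for general random ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma=m^{-1/2}\sum_{i\leq m}\inr{X_i,\cdot}Z_i$, where $Z$ is any isotropic subgaussian vector in $\R^n$ and $X$ is an isotropic, possibly heavy-tailed vector in $\R^d$ that satisfies a fourth moment condition and the Bai-Yin estimate. We show that, suitably normalized, $\Gamma$ embeds $\ell_2^d$ in an arbitrary normed space $(\R^n,\|\ \|_K)$ with distortion $1+\eps$ whenever $d\lesssim\eps^2d^*(K)$ and $m\gtrsim\eps^{-2}(d+\log n)$. Both conditions are optimal. No rotation invariance, independence of coordinates or small-ball property is assumed. The result follows from a sharp estimate on the distortion of a matrix with independent subgaussian columns on any fixed subspace.
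\end{abstract}

\section{Introduction}
Dvoretzky \cite{Dvo} proved that every normed space of large dimension has large almost Euclidean subspaces, and Milman \cite{Mil} identified the dimension up to which a random subspace has that property. Let $K\subset\R^n$ be a centrally symmetric convex body, let $\|\ \|_K$ be the norm whose unit ball is $K$, and let $G$ be the standard gaussian vector in $\R^n$. Set
$$
\ell(K)=\E\|G\|_K,\qquad b(K)=\sup_{t\in K^\circ}\|t\|_2,\qquad d^*(K)=\left(\frac{\ell(K)}{b(K)}\right)^2 .
$$
The gaussian form of Milman's theorem is due to Pisier \cite{Pis}, and the right dependence on the distortion to Gordon \cite{Gor}.

\begin{Theorem}\label{thm:DM}
Let $\mathcal G$ be an $n\times d$ matrix with independent standard gaussian entries. Then
$$
\ell(K)-b(K)\sqrt d\leq\E\min_{x\in S^{d-1}}\|\mathcal Gx\|_K\leq\E\max_{x\in S^{d-1}}\|\mathcal Gx\|_K\leq\ell(K)+b(K)\sqrt d .
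$$
\end{Theorem}

Together with gaussian concentration, this shows that $\mathcal G/\ell(K)$ is likely to be a $(1+\eps)$-embedding when $d\leq c\eps^2d^*(K)$. The statement fails for other iid matrices: a matrix of random signs does not even give an isomorphic embedding of $\ell_2^{c\log n}$ in $\ell_\infty^n$. Mendelson \cite{Men} discovered that the remedy is to use a product of two matrices.

\begin{framed}
\noindent Let $X_1,\dots,X_m$ be copies of a random vector $X$ in $\R^d$ and let $Z_1,\dots,Z_m$ be copies of a random vector $Z$ in $\R^n$, all independent. Let $A$ have rows $X_i/\sqrt m$, let $D$ have columns $Z_i$, and set
$$
\Gamma=DA=\frac1{\sqrt m}\sum_{i=1}^m\inr{X_i,\cdot}Z_i,\qquad
\rho=\sup_{x\in S^{d-1}}\left|\|Ax\|_2^2-1\right| .
$$
\end{framed}

The main theorem of \cite{Men} says that $c\,\ell(K)\leq\|\Gamma x\|_K\leq C\ell(K)$ on $S^{d-1}$ for $d\sim d^*(K)$ and $m\gtrsim n$. It assumes that both vectors are symmetric, isotropic and satisfy a small-ball condition, that $Z$ is subgaussian, that $X$ has $q>2$ moments, and that $A$ and its submatrices are suitably bounded.

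Bartl and Mendelson \cite{BM} later obtained an almost isometric embedding for a narrower class of ensembles: $X$ is rotation invariant and $Z$ has iid symmetric subgaussian coordinates. They require $d^*(K)\gtrsim\log n$, $m\sim d^*(K)^\alpha$ with $\alpha\geq4$, and $d\lesssim\eps^2d^*(K)/\log(1/\eps)$, and they determine the normalizing factor up to multiplicative constants. To our knowledge these are the best results on such ensembles that apply to every $K$.

We show that the general ensemble is as good as the gaussian one, and we find the smallest $m$ for which this is so. Here is a first outcome; the terminology is recalled in Section \ref{sec:ass}.

\begin{Theorem}\label{thm:first}
For $L,B\geq1$ there are constants $c$ and $C$, depending only on $L$ and $B$, for which the following holds. Let $Z$ be isotropic and $L$-subgaussian, and let $X$ be isotropic and satisfy $L_4-L_2$ norm equivalence with constant $L$. Let $K\subset\R^n$ be any symmetric convex body, $0<\eps<1$, and
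$$
d\leq u\leq c\eps^2d^*(K),\qquad m\geq C\eps^{-2}(u+\log n).
$$
Then with probability at least $Pr(\rho\leq B\sqrt{d/m})-2e^{-u}$, for every $x\in S^{d-1}$,
$$
(1-\eps)\ell(K)\leq\|\Gamma x\|_K\leq(1+\eps)\ell(K).
$$
\end{Theorem}

Thus $m\sim d^*(K)+\eps^{-2}\log n$ suffices for Gordon's dimension $d\sim\eps^2d^*(K)$. For the cube and a fixed $\eps$ one may take $m\sim\log n$, as opposed to $n$ in \cite{Men} and $\log^4n$ in \cite{BM}.

\begin{Remark}
The event $\rho\leq B\sqrt{d/m}$ is the usual Bai-Yin estimate. It has probability at least $1-2e^{-c\sqrt d}$ when $X$ is log-concave \cite{ALPT}. It has probability at least $1-1/d$ when $X$ satisfies $L_q-L_2$ norm equivalence for some $q>4$ and $\|X\|_2\leq L\sqrt d$ \cite{Tik}; here $B$ depends on $L$ and $q$.
\end{Remark}

\subsection{The assumptions}\label{sec:ass}
A random vector $Y$ is \emph{isotropic} if it is centred and its covariance is the identity. It is \emph{$L$-subgaussian} if $\|\inr{Y,t}\|_{L_p}\leq L\sqrt p\,\|\inr{Y,t}\|_{L_2}$ for all $t$ and $p\geq2$. It satisfies \emph{$L_q-L_2$ norm equivalence} with constant $L$ if $\|\inr{Y,t}\|_{L_q}\leq L\|\inr{Y,t}\|_{L_2}$ for all $t$. We always take $L\geq1$.

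\begin{Assumption}\label{ass:Z}
The columns $Z_1,\dots,Z_m$ of $D$ are independent, isotropic and $L$-subgaussian.
\end{Assumption}

Nothing else is required of $D$. The only role of $A$ is to select a subspace $E\subset\R^m$, and a single parameter measures how good that subspace is. Products of vectors in $\R^m$ are taken coordinatewise, so that $a^2=(a_i^2)_{i=1}^m$.

\begin{Definition}
For $w\in\R^m$ and $p>0$ let
$$
N_p(w)=\min\left\{\|w'\|_1+\sqrt p\,\|w''\|_2\ :\ w=w'+w''\right\}.
$$
For a subspace $E\subset\R^m$ with Euclidean unit sphere $S_E$, set
$$
\Delta_p(E)=\sup_{a\in S_E}N_p(a^2),\qquad
\dis(E)=\sup_{a\in S_E}\left|\frac{\|Da\|_K}{\ell(K)}-1\right| .
$$
\end{Definition}

The norm $N_p$ is unconditional, and $N_p\leq N_{p'}\leq\sqrt{p'/p}\,N_p$ for $p\leq p'$. It is the $K$-functional that governs the tails of Bernoulli sums \cite{MS}. Since $\|w''\|_1\leq\sqrt m\|w''\|_2$, every $E\neq\{0\}$ satisfies
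\begin{equation}\label{eq:Delta-lower}
\min\{1,\sqrt{p/m}\}\leq\Delta_p(E)\leq1 .
\end{equation}

\subsection{The main result}
\begin{Theorem}\label{thm:main}
There are absolute constants $c$ and $C$ for which the following holds. Let $D$ satisfy Assumption \ref{ass:Z}, let $K\subset\R^n$ be a symmetric convex body and let $E\subset\R^m$ be a subspace of dimension $d\geq1$. Let $u\geq d$ and $\eta=\Delta_{u+\log n}(E)$. If $\eta\leq cL^{-10}$, then with probability at least $1-e^{-u}$,
\begin{equation}\label{eq:main}
\dis(E)\leq C\left(\sqrt{\frac u{d^*(K)}}+L^7\eta\right).
\end{equation}
With $C$ replaced by a constant that depends only on $L$, this holds for every value of $\eta$.
\end{Theorem}

The first term is needed already for gaussian columns and $K=B_2^n$. The subgaussian assumption is needed as well: if $m=d=1$ and $K$ approaches a slab, \eqref{eq:main} becomes a subgaussian tail estimate for a marginal of $Z_1$. The second term has the right order for \emph{each} subspace $E$, apart from an error that vanishes as $n\to\infty$.

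\begin{Theorem}\label{thm:optimal}
There are absolute constants $c$ and $C$ for which the following holds. For every $n\geq2$ there are $K\subset\R^n$ with $d^*(K)\sim\sqrt n$ and an isotropic, $2$-subgaussian vector $Z$ such that, if the columns of $D$ are independent copies of $Z$, then for every $m$, every $d$-dimensional $E\subset\R^m$ and every $u\geq1$,
$$
Pr\big(\dis(E)\geq c\Delta_{u+\log n}(E)-\eps_n\big)\geq ce^{-u},\qquad
Pr\big(\dis(E)\geq c\sqrt{d/m}-\eps_n\big)\geq c .
$$
Here $\eps_n=Cn^{-1/4}\sqrt{\log n}$.
\end{Theorem}

By \eqref{eq:Delta-lower}, if $\eps_n\leq\eps\leq c'$ and $\dis(E)\leq\eps$ with probability at least $1-c'$, then $m\gtrsim\eps^{-2}(d+\log n)$. When $\rho\leq\eps$, the distortion of $\Gamma$ and $\dis(A\R^d)$ agree up to $O(\eps)$ as long as one of them is bounded. Hence no choice of $X$ improves the order of $m$ in Theorem \ref{thm:first}.

Theorem \ref{thm:main} leads to the following estimate for $\Gamma$. Set
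$$
H_k=\sup_{x\in S^{d-1}}\max_{|I|\leq k}\Big(\frac1m\sum_{i\in I}\inr{X_i,x}^2\Big)^{1/2}.
$$

\begin{Theorem}\label{thm:product}
Let $D$ satisfy Assumption \ref{ass:Z}, and let $X$ be isotropic and satisfy $L_q-L_2$ norm equivalence with constant $L$ for some $2<q\leq4$. Let $u\geq d$, $p=u+\log n\leq m$ and $\gamma=(p/m)^{1-2/q}$. There is $C=C(L)$ such that, with probability at least $1-2e^{-u}$, both of the following hold.
\begin{description}
\item{$(1)$} If $\rho\leq1/2$, then
$$
\sup_{x\in S^{d-1}}\left|\frac{\|\Gamma x\|_K}{\ell(K)}-1\right|\leq C\left(\sqrt{\frac u{d^*(K)}}+\gamma+\rho\right).
$$
\item{$(2)$} For every $k\geq Cp$, $\ \rho\leq2H_k^2+C\gamma$.
\end{description}
\end{Theorem}

Theorem \ref{thm:first} is the case $q=4$ of $(1)$, and $(1)$ also covers the ensembles of \cite{BM}. The main theorem of \cite{Men} concerns an event on which $H_{\theta m}\leq\delta$ for small constants $\theta$ and $\delta$. By $(1)$ and $(2)$, on that event the error is at most $C(\sqrt{u/d^*(K)}+\gamma+\delta^2)$ once $m$ is a large enough multiple of $(u+\log n)/\theta$. So that theorem holds with $d^*(K)+\log n$ in place of $n$, with constants arbitrarily close to $1$, and without symmetry or a small-ball condition.

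Because \eqref{eq:main} is polynomial in $L$, it also applies to columns that are not subgaussian.

\begin{Theorem}\label{thm:log-concave}
There are absolute constants $c$ and $C$ for which the following holds. Let the columns of $D$ be independent copies of an isotropic log-concave vector, and let $K,E,u$ and $\eta$ be as in Theorem \ref{thm:main}. If $\eta\leq c\log^{-20}(enm)$, then with probability at least $1-e^{-u}-1/(nm)$,
$$
\dis(E)\leq C\left(\sqrt{\frac u{d^*(K)}}+\eta\log^{14}(enm)\right).
$$
\end{Theorem}

In particular, Theorem \ref{thm:first} holds for log-concave $Z$ when $m\geq C\eps^{-2}(u+\log n)\log^{40}(enm)$, with an extra $1/(nm)$ in the failure probability. Some logarithmic factor is necessary here (Remark \ref{rem:exp}), but we do not claim that the powers of the logarithm, or those of $L$, are optimal.

\vskip0.3cm
Let us describe the proof of Theorem \ref{thm:main} and the origin of its ingredients. By a theorem of van Handel \cite{vH}, which builds on work of Talagrand and of Liu, a subgaussian vector is dominated in the convex order by a multiple of $G$. Hua, Song and Tudose \cite{HST} deduced that it becomes gaussian after adding a vector that is conditionally uniformly log-concave. Such a vector has a bounded Stein kernel, and by matrix concentration a weighted average of independent kernels is almost constant. This lets us replace a block of columns of $D$ by gaussian columns, provided that enough independent gaussian noise is present.

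The noise is borrowed from the blocks that have already been replaced, so the blocks may grow geometrically. A convexity argument creates the initial supply. The replacement is made for the whole subspace at once, which is why Theorem \ref{thm:DM} can be used at the end with no loss of $\log(1/\eps)$.

Interpolation with Stein kernels and soft maxima is a standard technique (see \cite{Cha,FK}), and the concentration of random covariances was used to prove central limit theorems in \cite{EMZ}. Brazitikos \cite{Bra} recently proved a central limit theorem in the convex order for log-concave summands, also based on matrix concentration. It gives $\E\|m^{-1/2}\sum_iZ_i\|_K=(1\pm\eps)\ell(K)$ for $m\gtrsim\eps^{-2}\log n$. That result concerns a single sum; we need general subgaussian summands and a two-sided estimate that is uniform on a subspace.

Section \ref{sec:examples} contains the proofs of Theorems \ref{thm:product}, \ref{thm:log-concave} and \ref{thm:optimal}. Section \ref{sec:tools} presents the tools, Section \ref{sec:block} the replacement of one block, and Section \ref{sec:proof} the proof of Theorem \ref{thm:main}.

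Unless stated otherwise, $c,C,C_1,\dots$ are positive absolute constants, which may change from line to line, and $\lesssim$, $\sim$ hide such constants. We abbreviate $\|\ \|=\|\ \|_K$, $\ell=\ell(K)$ and $b=b(K)$. The norm is $b$-Lipschitz, and $\sqrt{2/\pi}\,b\leq\ell\leq\sqrt n\,b$.

\section{Examples}\label{sec:examples}
The Euclidean sphere of a $d$-dimensional space contains a $\delta$-net of cardinality at most $(1+2/\delta)^d$. For squares of linear functionals a coarse net is enough.

\begin{Lemma}\label{lem:net}
Let $A$ be a linear map from a Euclidean space to $\R^m$, and let $W_0$ be a finite $1/4$-net in the unit sphere of that space. For any unit vectors $x,x'$ there are numbers $(c_y)_{y\in W_0}$ such that
$$
(Ax)(Ax')=\sum_{y\in W_0}c_y(Ay)^2\qquad\text{and}\qquad\sum_{y\in W_0}|c_y|\leq2 .
$$
\end{Lemma}
\begin{proof}
The norm of a symmetric bilinear form $Q$ is at most $2\max_{y\in W_0}|Q(y,y)|$. Hence $|\inr{z,(Ax)(Ax')}|\leq2\max_{y\in W_0}|\inr{z,(Ay)^2}|$ for every $z\in\R^m$, and the claim follows by separation.
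\end{proof}

\subsection{Proof of Theorem \ref{thm:product}}
In this proof constants depend on $L$. Let $W_0$ be a $1/4$-net in $S^{d-1}$ with $|W_0|\leq9^d$, and put $M=(m/p)^{2/q}$, so that $pM/m=\gamma$. For $y\in W_0$ let $\xi_i=\inr{X_i,y}^2$ and $\zeta_i=\min\{\xi_i,M\}$. Since $\E\xi_i^{q/2}\leq L^q$,
$$
\E(\xi_i-\zeta_i)\leq L^q\gamma,\qquad\E\zeta_i^2\leq L^qM^2\frac pm,\qquad Pr(\xi_i>M)\leq L^q\frac pm .
$$
By Bernstein's inequality, with probability at least $1-4e^{-5p}$,
$$
\Big|\frac1m\sum_{i=1}^m\zeta_i-1\Big|\leq C\gamma,\qquad\sum_{i=1}^m\zeta_i^2\leq CpM^2,\qquad|\{i:\xi_i>M\}|\leq Cp .
$$
As $p\geq d$, this holds for all $y\in W_0$ with probability at least $1-e^{-p}$. On that event $m^{-1}\sum_i(\xi_i-\zeta_i)$ is at most $H_k^2$ for $k\geq Cp$, so $|\|Ay\|_2^2-1|\leq H_k^2+C\gamma$ on $W_0$. This proves $(2)$.

The same average is also at most $\rho+C\gamma$. Therefore
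$$
N_p((Ay)^2)\leq\frac1m\sum_{i=1}^m(\xi_i-\zeta_i)+\frac{\sqrt p}m\Big(\sum_{i=1}^m\zeta_i^2\Big)^{1/2}\leq\rho+C\gamma .
$$
If $\rho\leq1/2$, then $E=A\R^d$ has dimension $d$, and Lemma \ref{lem:net} gives
\begin{equation}\label{eq:Delta-upper}
\Delta_p(E)\leq4\rho+C\gamma .
\end{equation}
Moreover $|\|\Gamma x\|/\ell-1|\leq2\,\dis(E)+\rho$ on $S^{d-1}$. Part $(1)$ follows by applying Theorem \ref{thm:main} conditionally on $A$. \qed

\subsection{Proof of Theorem \ref{thm:log-concave}}
Let $Z$ be isotropic and log-concave. Eldan and Lehec \cite{EL} proved that the expectation of any norm of $Z$ is at most $C\tau_n\sqrt{\log(en)}$ times the expectation of that norm of $G$. Their parameter $\tau_n$ is at most a constant times the KLS constant, which is $O(\sqrt{\log(en)})$ by Klartag \cite{Kla}. Combined with Borell's lemma, this shows that for every closed, symmetric convex set $V$ with $Pr(G\in V)\geq0.6$ and every $0<\delta<1/2$,
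\begin{equation}\label{eq:EL}
Pr\big(Z\notin(R/2)V\big)\leq\delta/2,\qquad\text{where }R=C\log(en)\log(1/\delta).
\end{equation}
We deduce that $Z$ is close in total variation to a subgaussian vector. The minimax argument follows \cite{DGLN}; a related truncation appears in \cite{Bra}.

Let $\mathcal H$ be the set of measurable $h:\R^n\to[0,1]$ that vanish outside $\sqrt{2n/\delta}\,B_2^n$ and satisfy $\E h(Z)\geq1-\delta$. It is convex and weak$^*$ compact in $L_\infty$ of the law of $Z$. Given a probability measure $\nu$ on $S^{n-1}$, the convex set
$$
V=\Big\{z:\int\exp(\inr{z,\theta}^2/4)\,d\nu(\theta)\leq4\Big\}
$$
has gaussian measure at least $1-\sqrt2/4>0.6$. By \eqref{eq:EL}, the indicator $h$ of $(R/2)V\cap\sqrt{2n/\delta}\,B_2^n$ belongs to $\mathcal H$, and $\int\E h(Z)\exp(\inr{Z,\theta}^2/R^2)\,d\nu(\theta)\leq4$. The minimax theorem yields one $h\in\mathcal H$ such that
$$
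\E h(Z)\exp(\inr{Z,\theta}^2/R^2)\leq4\qquad\text{for every }\theta\in S^{n-1}.
$$

Take $\delta=c(nm)^{-2}$, and let $Z'$ have density $h/\E h(Z)$ with respect to the law of $Z$. The two vectors can be coupled to agree with probability at least $1-\delta$. The marginals of $Z$ have bounded fourth moments, so by the Cauchy-Schwarz inequality the mean $z_0$ and covariance $\Sigma$ of $Z'$ satisfy $\|z_0\|_2\leq2\sqrt\delta$ and $\|\Sigma-{\rm Id}\|_\op\leq C\sqrt\delta$. Thus $Z''=\Sigma^{-1/2}(Z'-z_0)$ is isotropic and $C\log^2(enm)$-subgaussian.

Let $D''$ have independent columns distributed as $Z''$. Under the coupling, with probability at least $1-m\delta$,
$$
Da=\Sigma^{1/2}D''a+\Big(\sum_{i=1}^ma_i\Big)z_0\qquad\text{for all }a\in\R^m .
$$
On $S_E$ the last term has norm at most $2b\sqrt{m\delta}\leq C\eta\ell$, by \eqref{eq:Delta-lower}. The norm $\|\Sigma^{1/2}\cdot\|$ is $2b$-Lipschitz, and its gaussian mean differs from $\ell$ by at most $C\sqrt\delta\,\ell\leq C\eta\ell$. It remains to apply Theorem \ref{thm:main} to $D''$ and that norm. The consequence for $\Gamma$ follows from \eqref{eq:Delta-upper}. \qed

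\begin{Remark}\label{rem:exp}
Let $Z$ have iid symmetric exponential coordinates and let $K=B_\infty^n$. In any $d$-dimensional $E$ there is $a\in S_E$ with $a_i\geq\sqrt{d/m}$ for some $i$. Looking at the row in which $Z_i$ is largest, $\|Da\|_\infty\geq c\sqrt{d/m}\log n-C$ with probability at least $1/2$. Since $\ell\sim\sqrt{\log n}$, even an isomorphic estimate requires $m\gtrsim d\log n$.
\end{Remark}

\subsection{Proof of Theorem \ref{thm:optimal}}
Let $k=\lfloor\sqrt n\rfloor$. Split the coordinates of $\R^n$ into $k$ groups of size $k$ and $n-k^2$ singletons, and let $\|x\|$ be the largest of the Euclidean norms of $x$ on these sets. Then $b=1$ and $c\sqrt k\leq\ell\leq\sqrt k+\sqrt{2\log n}$. Define $Z$ by multiplying the $j$-th group of coordinates of $G$ by $\sqrt{1+\eps_j}$, where $\eps_1,\dots,\eps_k$ are independent random signs. This vector is isotropic and $2$-subgaussian.

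Let $(\eps_{ij})_{j\leq k}$ be the signs used in $Z_i$, and set
$$
\xi=\max_{j\leq k}\max_{a\in S_E}\sum_{i=1}^m\eps_{ij}a_i^2\leq1 .
$$
Condition on the signs, and let $(j,a)$ attain the maximum. The $j$-th group of coordinates of $Da$ is gaussian with covariance $(1+\xi){\rm Id}$. With probability at least $1/2$, its Euclidean norm is at least $\sqrt{1+\xi}(\sqrt k-3)$. If $\xi\geq0$, this gives $\dis(E)\geq\xi/3-\eps_n$. It remains to bound $\xi$ from below.

By Montgomery-Smith \cite{MS}, there is $0<c_1\leq1$ such that $Pr(\sum_i\eps_iw_i\geq c_1N_t(w))\geq c_1e^{-t/c_1}$ for all $w$ and $t>0$. Put $p=u+\log n$ and $t=c_1p/2$, and take $w=a^2$ for $a$ that attains $\Delta_p(E)$. For each $j$, we have $\sum_i\eps_{ij}a_i^2\geq c\Delta_p(E)$ with probability at least $c_1e^{-u/2}/\sqrt n$. These $k\geq\sqrt n/2$ events are independent, which proves the first claim.

For the second, let $P_i$ be the orthogonal projection of the $i$-th coordinate vector onto $E$, and let $Q=\sum_i\eps_{i1}P_i\otimes P_i$. Since $\sum_i\|P_i\|_2^2=d$, we have $\E\|Q\|_{HS}^2=\sum_i\|P_i\|_2^4\geq d^2/m$. By the Khintchine-Kahane and Paley-Zygmund inequalities, $\|Q\|_\op\geq\|Q\|_{HS}/\sqrt d\geq\frac12\sqrt{d/m}$ with constant probability. Finally, $Q$ and $-Q$ have the same law, and $\xi$ is at least the largest eigenvalue of $Q$ on $E$. \qed

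\section{Gaussian comparison and Stein kernels}\label{sec:tools}
We use gaussian concentration in the form $\E\exp(\mu(f(G)-\E f(G)))\leq\exp(\mu^2/2)$, valid for $1$-Lipschitz $f$ and $\mu\in\R$.

For $v\geq0$, the \emph{smoothed norm} is
$$
g_v(y)=\E\|y+\sqrt v\,G\| .
$$
It is convex and $b$-Lipschitz in $y$, nondecreasing in $v$, and $\E g_v(y+\sqrt{v'}G)=g_{v+v'}(y)$. For $v>0$ it is smooth, and
\begin{equation}\label{eq:heat}
\partial_vg_v=\tfrac12\tr\nabla^2g_v,\qquad\nabla^2g_v\succeq0,\qquad\tr\nabla^2g_v\leq\ell/\sqrt v .
\end{equation}
The last inequality holds because $s\mapsto g_{s^2}(y)$ is $\ell$-Lipschitz.

\begin{Theorem}[van Handel \cite{vH}; see also \cite{ST}]\label{thm:vH}
There is an absolute constant $C_0\geq1$ such that every isotropic, $L$-subgaussian $Z$ in $\R^n$ and every convex $f:\R^n\to\R$ satisfy $\E f(Z)\leq\E f(C_0LG)$.
\end{Theorem}

From now on
$$
\Lambda=2C_0L\qquad\text{and}\qquad\kappa=\Lambda^2-1 .
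$$
By conditioning, Theorem \ref{thm:vH} shows that replacing independent vectors $Z_i$ by independent gaussian vectors $\Lambda G_i$ can only increase the expectation of a convex function of $(Z_1,\dots,Z_m)$.

The coupling in the next lemma is that of Hua, Song and Tudose \cite{HST}, whose short argument we recall. The formula for the kernel is as in \cite{Cha}.

\begin{Lemma}\label{lem:stein}
Let $Z$ be isotropic, $L$-subgaussian and finitely supported. There are a random vector $Y$ and a random symmetric matrix $\sigma$, defined jointly with $Z$, such that:
\begin{description}
\item{$(a)$} $Z+Y$ is distributed as $\Lambda G$;
\item{$(b)$} $\E\sigma=0$ and $\|\sigma\|_\op\leq2\Lambda^2$;
\item{$(c)$} for every smooth $f$ with bounded first and second derivatives,
$$
\E\big[\inr{Y,\nabla f(Y)}\,\big|\,Z\big]=\E\big[\inr{\kappa\,{\rm Id}+\sigma,\nabla^2f(Y)}\,\big|\,Z\big].
$$
\end{description}
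\end{Lemma}
\begin{proof}
Let $Z$ take the values $z_j$ with probabilities $\mu_j>0$. For $\alpha_j\in\R$ and $v_j\in\R^n$ set
$$
\Psi(\alpha,v)=\E\log\sum_je^{\alpha_j+\inr{v_j,G}}-\sum_j\mu_j\big(\alpha_j+\inr{v_j,z_j}/\Lambda\big).
$$
This function does not change if one adds a common number to the $\alpha_j$ or a common vector to the $v_j$. So assume that $\sum_j\mu_j\alpha_j=0$ and $\sum_j\mu_jv_j=0$. On that subspace, $\psi=\E\max_j(\alpha_j+\inr{v_j,G})$ is continuous, positively homogeneous and positive away from $0$. By Theorem \ref{thm:vH},
$$
\psi\geq\E\max_j\big(\alpha_j+2\inr{v_j,Z}/\Lambda\big)\geq2\sum_j\mu_j\inr{v_j,z_j}/\Lambda .
$$
Hence $\Psi\geq\psi/2$, and $\Psi$ attains its minimum. At the minimum, the log-concave functions $f_j(x)=e^{\alpha_j+\inr{v_j,x}}/\sum_ke^{\alpha_k+\inr{v_k,x}}$ satisfy $\E f_j(G)=\mu_j$ and $\E Gf_j(G)=\mu_jz_j/\Lambda$.

Couple $Z$ with $G$ by $Pr(Z=z_j|G)=f_j(G)$, and set $Y=\Lambda G-Z$. Then $(a)$ holds, $\E[Y|Z]=0$ and $\E Y\otimes Y=\kappa\,{\rm Id}$. Given $Z=z_j$, the vector $G$ has a log-concave density with respect to the gaussian measure. By Caffarelli's contraction theorem \cite{Caf}, we may therefore realize $Y$ on $\{Z=z_j\}$ as $F_j(G')$, where $F_j$ is $\Lambda$-Lipschitz and $G'$ is standard gaussian and independent of $Z$.

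Let $\tilde G=UG'+\sqrt{1-U^2}G''$, where $U$ is uniform in $[0,1]$, $G''$ is standard gaussian, and both are independent of everything else. The gaussian covariance identity states that ${\rm Cov}(h_1(G'),h_2(G'))=\E\langle\nabla h_1(\tilde G),\nabla h_2(G')\rangle$ for Lipschitz $h_1,h_2$. Let $\tau$ be the symmetric part of $F_j'(\tilde G)F_j'(G')^*$ on $\{Z=z_j\}$, so that $\|\tau\|_\op\leq\Lambda^2$. Applying the identity to the coordinates of $F_j$ and of $(\nabla f)\circ F_j$ gives $(c)$ with $\sigma=\tau-\kappa\,{\rm Id}$. Applying it to pairs of coordinates of $F_j$ gives $\E\tau=\E Y\otimes Y$, and $(b)$ follows.
\end{proof}

Finally, let $\sigma_1,\dots,\sigma_m$ be independent symmetric $n\times n$ matrices that satisfy $(b)$. The matrix Hoeffding inequality \cite[Theorem 1.3]{Tro} gives
$$
Pr\Big(\Big\|\sum_iw_i\sigma_i\Big\|_\op>2\Lambda^2t\|w\|_2\Big)\leq2n\exp(-t^2/8).
$$
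Use it for $w''$, and the triangle inequality for $w'$, where $w=w'+w''$ attains $N_p(w)$. It follows that for $x\geq1$,
\begin{equation}\label{eq:hoeffding}
Pr\Big(\Big\|\sum_iw_i\sigma_i\Big\|_\op>2\Lambda^2xN_p(w)\Big)\leq2n\exp(-x^2p/8).
\end{equation}

\section{Replacing a block of columns}\label{sec:block}
In this section the vectors $Z_i$ satisfy Assumption \ref{ass:Z} and are finitely supported, and $G_1,\dots,G_m$ are independent copies of $G$, independent of $D$. Fix $E$ and $u\geq d$, and put
$$
p=u+\log n,\qquad\eta=\Delta_p(E),\qquad\lambda=\frac{\sqrt u}b,\qquad\beta=\frac\lambda{\sqrt\eta},\qquad\omega=60\Lambda^2\sqrt\eta\,b\sqrt u .
$$
We use two nets in $S_E$: a $1/4$-net $W_0$ with $|W_0|\leq9^d$, and an $\eta$-net $W$ with $|W|\leq(3/\eta)^d$. For each $a\in S_E$ fix a representation from Lemma \ref{lem:net},
$$
a^2=\sum_{y\in W_0}c_y(a)y^2,\qquad\sum_{y\in W_0}|c_y(a)|\leq2 .
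$$
For $I\subset\{1,\dots,m\}$ set
$$
e_I(a)=20\Lambda^2\sum_{y\in W_0}|c_y(a)|\,N_p(y^2\IND_I).
$$
This is the amount of smoothing that will be spent, at the point $a$, on replacing the block $I$. It is important that it depends on $a$: the sum over the blocks will be of order $\eta$ for each $a$, although the sum of the maxima may be larger.

For $x=(x_a)_{a\in W}$ define
$$
\Phi(x)=\varphi\Big(\frac1\beta\log\sum_{a\in W}e^{\beta x_a}\Big),\qquad\text{where }\varphi(t)=\frac1{1+e^{-\lambda t}} .
$$
We have $\beta^{-1}\log|W|\leq\sqrt\eta\log(3/\eta)\,b\sqrt u\leq Cb\sqrt u$ and $\varphi(-b\sqrt u)\leq e^{-u}$. Therefore
\begin{equation}\label{eq:Phi}
\tfrac12\IND_{\{\max_ax_a\geq0\}}\leq\Phi(x)\leq\IND_{\{\max_ax_a>-Cb\sqrt u\}}+e^{-u}.
\end{equation}

\begin{Theorem}\label{thm:block}
Let $s\in\{-1,1\}$ and $I\subset\{1,\dots,m\}$. For $a\in W$ let $w_a\in\R^n$ and $\theta_a\in\R$, and let $v_a$ and $v_a'=v_a+se_I(a)$ both be at least $\eta$. Set
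$$
x_a=s\,g_{v_a}\Big(w_a+\sum_{i\in I}a_i(Z_i+\sqrt\kappa\,G_i)\Big)-\theta_a,\qquad
x_a'=s\,g_{v_a'}\Big(w_a+\Lambda\sum_{i\in I}a_iG_i\Big)-\theta_a+\omega .
$$
Then $\E\Phi(x)\leq\E\Phi(x')+8\Lambda^2\sqrt\eta\,e^{-u}$.
\end{Theorem}
\begin{proof}
Let $(Z_i,Y_i,\sigma_i)_{i\in I}$ be independent triples as in Lemma \ref{lem:stein}, independent of the $G_i$. For $a,a'\in S_E$ set $T(a,a')=\sum_{i\in I}a_ia_i'\sigma_i$, and let
$$
R=\sum_{y\in W_0}\big(\|T(y,y)\|_\op-20\Lambda^2N_p(y^2\IND_I)\big)_+ .
$$
Since $N_p(y^2\IND_I)\leq\eta$, Lemma \ref{lem:net} shows that
\begin{equation}\label{eq:T}
\|T(a,a)\|_\op\leq e_I(a)+2R,\qquad\|T(a,a')\|_\op\leq40\Lambda^2\eta+2R .
\end{equation}
By \eqref{eq:hoeffding}, and as $|W_0|\leq e^{3p}$ and $n\leq e^p$,
\begin{equation}\label{eq:R}
\E R\leq|W_0|\cdot2\Lambda^2\eta\int_{10}^\infty2ne^{-x^2p/8}\,dx\leq2\Lambda^2\eta\,e^{-8p}.
\end{equation}

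For $0\leq t\leq1$ put $V_i(t)=Z_i+\sqrt t\,Y_i+\sqrt{\kappa(1-t)}\,G_i$ and
$$
x_a(t)=s\,g_{v_a+ste_I(a)}\Big(w_a+\sum_{i\in I}a_iV_i(t)\Big)-\theta_a+t\omega .
$$
Then $x(0)=x$, and $x(1)$ is distributed as $x'$. If $f$ is a smooth function of $(V_i)_{i\in I}$ with bounded first and second derivatives, Lemma \ref{lem:stein}$(c)$ and gaussian integration by parts give, for $0<t<1$,
$$
\frac d{dt}\E f(V(t))=\frac12\sum_{i\in I}\E\inr{(\kappa\,{\rm Id}+\sigma_i)-\kappa\,{\rm Id},\nabla_i^2f(V(t))}=\frac12\sum_{i\in I}\E\inr{\sigma_i,\nabla_i^2f(V(t))},
$$
where $\nabla_i^2$ is the Hessian in the $i$-th variable. Let $\xi_a$ and $H_a$ be the gradient and the Hessian of $g_{v_a+ste_I(a)}$ at $w_a+\sum_{i\in I}a_iV_i(t)$. By the chain rule and \eqref{eq:heat},
\begin{align*}
\frac d{dt}\E\Phi(x(t))={}&\E\sum_{a\in W}\partial_a\Phi\cdot\Big(\omega+\frac12\inr{e_I(a){\rm Id}+sT(a,a),H_a}\Big)\\
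&+\frac12\E\sum_{a,a'\in W}\partial_a\partial_{a'}\Phi\cdot\inr{T(a,a')\xi_a,\xi_{a'}} .
\end{align*}

With $\pi_a=e^{\beta x_a(t)}/\sum_{a'}e^{\beta x_{a'}(t)}$, we have
$$
\partial_a\Phi=\varphi'\pi_a,\qquad\partial_a\partial_{a'}\Phi=\beta\varphi'(\pi_a\IND_{\{a=a'\}}-\pi_a\pi_{a'})+\varphi''\pi_a\pi_{a'} .
$$
Since $|\varphi''|\leq\lambda\varphi'\leq\beta\varphi'$, it follows that $\sum_{a,a'}|\partial_a\partial_{a'}\Phi|\leq3\beta\varphi'$. Also, $\|\xi_a\|_2\leq b$, $H_a\succeq0$ and $\tr H_a\leq\ell/\sqrt\eta$. Hence, by \eqref{eq:T},
$$
\frac d{dt}\E\Phi(x(t))\geq\E\,\varphi'\cdot\Big(\omega-\frac{R\ell}{\sqrt\eta}-60\Lambda^2\eta\beta b^2-3R\beta b^2\Big).
$$
Now $\omega=60\Lambda^2\eta\beta b^2$ and $0\leq\varphi'\leq\lambda$, while $\lambda\ell\leq\sqrt{un}\leq e^p$ and $\lambda\beta b^2=u/\sqrt\eta\leq e^p/\sqrt\eta$. By \eqref{eq:R}, the derivative is at least $-4e^p\E R/\sqrt\eta\geq-8\Lambda^2\sqrt\eta\,e^{-u}$. Integrating over $t$ completes the proof.
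\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
\subsection{Preliminary estimates}
We begin with three reductions.

First, we may assume that $\eta\leq c\Lambda^{-10}$ for a small absolute constant $c$. Indeed, the function $\exp(\mu\sup_{a\in S_E}\|Da\|)$ is convex in $D$ for $\mu>0$. So Theorem \ref{thm:vH}, Theorem \ref{thm:DM} and gaussian concentration show that $\sup_{a\in S_E}\|Da\|\leq\Lambda(\ell+3b\sqrt u)$ with probability at least $1-e^{-u}$. When $\eta\geq c\Lambda^{-10}$, this is \eqref{eq:main} with a constant that depends on $L$.

Second, we may assume that each $Z_i$ is finitely supported. Let $\mathcal F_k$ be finite $\sigma$-algebras that increase to the one generated by $Z_i$, and let $\Sigma_k$ be the covariance of $\E[Z_i|\mathcal F_k]$. For large $k$, the vectors $\Sigma_k^{-1/2}\E[Z_i|\mathcal F_k]$ are isotropic and $2L$-subgaussian. They converge to $Z_i$ almost surely, and \eqref{eq:main} is a closed condition on $D$.

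Third, it suffices to prove \eqref{eq:main} with probability at least $1-Ce^{-u}$, because multiplying $u$ by a constant changes $\eta$ by at most a constant factor. Below, \emph{with high probability} means with probability at least $1-Ce^{-u}$.

\vskip0.3cm
We keep the notation of Section \ref{sec:block}, and set
$$
r=800\Lambda^3\eta,\qquad t_0=600\Lambda^2r,\qquad v_+=2\Lambda^2t_0 .
$$
The assumption $\eta\leq c\Lambda^{-10}$ makes both $\Lambda^7\eta\log(1/\eta)$ and $\Lambda^4\sqrt\eta\log(1/\eta)$ as small as we wish. In particular, $v_+\leq1/4$, $\omega\leq b\sqrt u$, and
\begin{equation}\label{eq:small}
2v_+(\log|W|+u)\leq u .
\end{equation}
Gaussian concentration and the union bound thus give the following fact. If, for each $a\in W$, $f_a$ is $b$-Lipschitz and $\zeta_a$ is a centred gaussian vector whose covariance is at most $v_+{\rm Id}$, then with probability at least $1-2e^{-u}$,
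\begin{equation}\label{eq:union}
\max_{a\in W}|f_a(\zeta_a)-\E f_a(\zeta_a)|\leq b\sqrt u .
\end{equation}

Next we choose the proportions of the blocks. For $j\geq1$ let
$$
t_j=\min\Big\{\frac{r+t_1+\dots+t_{j-1}}{2\Lambda^2},\ 1-t_0-\dots-t_{j-1}\Big\},
$$
and stop at the first $J$ for which $t_0+\dots+t_J=1$. The first expression in the minimum equals $\frac r{2\Lambda^2}(1+\frac1{2\Lambda^2})^{j-1}$, and it is at most $1/(2\Lambda^2)$ for $j\leq J$. Summing a geometric series,
\begin{equation}\label{eq:t}
J\leq5\Lambda^2\log(1/\eta)\qquad\text{and}\qquad\sum_{j=0}^J\sqrt{t_j}\leq7\Lambda .
\end{equation}

\begin{Lemma}\label{lem:partition}
There is a partition $I_0,\dots,I_J$ of $\{1,\dots,m\}$ such that, with $Q_j(a)=\sum_{i\in I_j}a_i^2$ and $e_j=e_{I_j}$, every $a\in S_E$ satisfies
$$
\sum_{j=0}^J|Q_j(a)-t_j|\leq\frac r{20\Lambda^2}\qquad\text{and}\qquad\sum_{j=0}^Je_j(a)\leq r .
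$$
\end{Lemma}
\begin{proof}
Place each $i$ independently in $I_j$ with probability $t_j$, and consider the random seminorm
$$
\mathcal N(w)=\sum_{j=0}^J\Big(\Big|\sum_{i=1}^mw_i(\IND_{I_j}(i)-t_j)\Big|+N_p(w\IND_{I_j})\Big).
$$
Fix $y\in W_0$, and let $y^2=w'+w''$ attain $N_p(y^2)$. Always $\mathcal N(w')\leq3\|w'\|_1$. By the Cauchy-Schwarz inequality and \eqref{eq:t},
$$
\E\mathcal N(w'')\leq(1+\sqrt p)\|w''\|_2\sum_{j=0}^J\sqrt{t_j}\leq14\Lambda\sqrt p\,\|w''\|_2 .
$$
Moving $i$ to another block changes $\mathcal N(w'')$ by at most $4|w_i''|$. By the bounded differences inequality, $\mathcal N(w'')\leq(14\Lambda+6)\sqrt p\,\|w''\|_2$ with probability at least $1-e^{-4.5p}$.

Since $|W_0|\leq e^{3p}$, some partition satisfies $\mathcal N(y^2)\leq20\Lambda\eta$ for all $y\in W_0$. For that partition and any $a\in S_E$,
$$
\sum_j|Q_j(a)-t_j|\leq\mathcal N(a^2)\leq40\Lambda\eta,\qquad
\sum_je_j(a)\leq20\Lambda^2\sum_{y\in W_0}|c_y(a)|\,\mathcal N(y^2)\leq800\Lambda^3\eta .\qedhere
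$$
\end{proof}

Fix such a partition, and write $Da=S_a+U_a$, where
$$
S_a=\sum_{i\in I_0}a_iZ_i\qquad\text{and}\qquad U_a=\sum_{i\notin I_0}a_iZ_i .
$$
Note that $t_0/2\leq Q_0(a)\leq2t_0$ and $e_0(a)\leq t_0/4$ on $S_E$.

\subsection{The first block}
Adding gaussian noise of variance $r$ and using the triangle inequality would cost $\sqrt r\,\ell$, which is too much. Instead, we show that the first block already acts as such noise.

\begin{Lemma}\label{lem:first}
With high probability, for every $a\in W$,
$$
g_{3r}(U_a)-Cb\sqrt u\leq\|Da\|\leq g_{v_+}(U_a)+b\sqrt u .
$$
\end{Lemma}
\begin{proof}
Condition on $(Z_i)_{i\notin I_0}$. Since $\Lambda^2Q_0(a)\leq v_+$, Theorem \ref{thm:vH} and gaussian concentration give, for $\mu>0$,
$$
\E\exp\big(\mu(\|U_a+S_a\|-g_{v_+}(U_a))\big)\leq\exp(\mu^2v_+b^2/2).
$$
The upper bound follows from \eqref{eq:small} and the union bound.

For the lower bound, define $\alpha_1,\alpha_2>0$, which depend on $a$, by
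$$
\alpha_1^2=t_0+\kappa Q_0(a),\qquad\alpha_2^2=t_0-e_0(a)+\Lambda^2Q_0(a).
$$
Then $\alpha_2^2-\alpha_1^2=Q_0(a)-e_0(a)\geq t_0/4$ and $\alpha_2^2\leq3\Lambda^2t_0$. Hence
\begin{equation}\label{eq:gain}
(\alpha_2-\alpha_1)^2\geq\frac{t_0}{192\Lambda^2}\geq3r .
\end{equation}
Put $\vartheta=\alpha_1/\alpha_2$ and $w_a=U_a/(1-\vartheta)$. Apply Theorem \ref{thm:block} with $s=-1$, $I=I_0$, $v_a=t_0$ and $\theta_a=-g_{\alpha_2^2}(w_a)+C_1b\sqrt u$.

The mean of $g_{t_0-e_0(a)}(w_a+\Lambda\sum_{i\in I_0}a_iG_i)$ is $g_{\alpha_2^2}(w_a)$. So, by \eqref{eq:union}, $\max_ax_a'\leq(2-C_1)b\sqrt u$ with probability at least $1-2e^{-u}$. If $C_1$ is large enough, \eqref{eq:Phi} gives $\E\Phi(x')\leq3e^{-u}$, and thus $\E\Phi(x)\leq4e^{-u}$. By \eqref{eq:Phi} again, with high probability, for every $a\in W$,
$$
g_{t_0}\Big(w_a+S_a+\sqrt\kappa\sum_{i\in I_0}a_iG_i\Big)\geq g_{\alpha_2^2}(w_a)-C_1b\sqrt u .
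$$
The mean of the left-hand side with respect to the $G_i$ is $g_{\alpha_1^2}(w_a+S_a)$. Applying \eqref{eq:union} conditionally on $D$, we get that with high probability, for every $a\in W$,
\begin{equation}\label{eq:smoothed}
g_{\alpha_1^2}(w_a+S_a)\geq g_{\alpha_2^2}(w_a)-Cb\sqrt u .
\end{equation}

The smoothing on the left can now be cancelled. Since
$$
w_a+S_a+\alpha_1G=\vartheta(w_a+\alpha_2G)+Da,
$$
the triangle inequality gives $g_{\alpha_1^2}(w_a+S_a)\leq\vartheta g_{\alpha_2^2}(w_a)+\|Da\|$. Together with \eqref{eq:smoothed},
$$
\|Da\|\geq(1-\vartheta)g_{\alpha_2^2}(w_a)-Cb\sqrt u=g_{(\alpha_2-\alpha_1)^2}(U_a)-Cb\sqrt u,
$$
and \eqref{eq:gain} completes the proof.
\end{proof}

\subsection{The remaining blocks}
Fix $s\in\{-1,1\}$. Let $v=v_+$ if $s=1$, and $v=2r$ if $s=-1$. In both cases Lemma \ref{lem:first} shows that with high probability, for every $a\in W$,
\begin{equation}\label{eq:start}
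s\|Da\|\leq s\,g_{v+r}(U_a)+Cb\sqrt u .
\end{equation}

Consider the quadratic forms $R_j(a)=r\|a\|_2^2+Q_1(a)+\dots+Q_j(a)$ on $E$, for $0\leq j\leq J$. By Lemma \ref{lem:partition} and the choice of $t_j$, for $j\geq1$ and $a\in S_E$,
\begin{equation}\label{eq:borrow}
\kappa Q_j(a)\leq\frac{r+t_1+\dots+t_{j-1}}2+\frac r{20}\leq R_{j-1}(a).
\end{equation}
Given a nonnegative quadratic form $Q$ on $E$, a \emph{gaussian operator with form $Q$} is a map $E\to\R^n$ whose $n$ coordinates are independent, centred gaussian linear functionals with variance $Q(a)$ at $a$. Forms add when independent operators are added. Let $\Xi_j$ be a gaussian operator with form $R_j$, independent of $D$, and set
$$
M_ja=\Xi_ja+\sum_{k>j}\sum_{i\in I_k}a_iZ_i,\qquad v_j(a)=v+s\sum_{k=1}^je_k(a).
$$
By Lemma \ref{lem:partition}, $r\leq v_j(a)\leq v_++r$. Since $M_0a=U_a+\Xi_0a$, \eqref{eq:union} and \eqref{eq:start} imply that with high probability, for every $a\in W$,
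\begin{equation}\label{eq:start2}
s\|Da\|\leq s\,g_v(M_0a)+Cb\sqrt u .
\end{equation}

Let $\theta=C_2(\Lambda^7\eta\ell+b\sqrt u)$, where $C_2$ is a large constant, and set
$$
P_j=\E\,\Phi\Big(\big(s(g_{v_j(a)}(M_ja)-\ell)-\theta+j\omega\big)_{a\in W}\Big).
$$
By \eqref{eq:borrow}, there is a gaussian operator $\Xi'$ with form $R_{j-1}-\kappa Q_j$, which we take independent of $D$ and of the $G_i$. Since $\Lambda^2-\kappa=1$, the operators
$$
a\mapsto\Xi'a+\sqrt\kappa\sum_{i\in I_j}a_iG_i\qquad\text{and}\qquad a\mapsto\Xi'a+\Lambda\sum_{i\in I_j}a_iG_i
$$
are distributed as $\Xi_{j-1}$ and $\Xi_j$, respectively. Apply Theorem \ref{thm:block} with $I=I_j$, conditionally on the vectors $w_a=\Xi'a+\sum_{k>j}\sum_{i\in I_k}a_iZ_i$. It gives $P_{j-1}\leq P_j+8\Lambda^2\sqrt\eta\,e^{-u}$. By \eqref{eq:t} and the smallness of $\eta$,
\begin{equation}\label{eq:chain}
P_0\leq P_J+e^{-u}\qquad\text{and}\qquad J\omega\leq b\sqrt u .
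\end{equation}

The operator $M_J=\Xi_J$ is gaussian, and its form $R_J=1+r-Q_0$ takes values in $[1-2t_0,1+r]$ on $S_E$. Thus $\Xi_J$ is a standard gaussian operator on $E$ composed with a map whose singular values lie between $\sqrt{1-2t_0}$ and $\sqrt{1+r}$.

If $s=-1$, Theorem \ref{thm:DM} and gaussian concentration show that with probability at least $1-e^{-u}$,
$$
\min_{a\in W}g_{v_J(a)}(\Xi_Ja)\geq\min_{a\in S_E}\|\Xi_Ja\|\geq(1-2t_0)\ell-3b\sqrt u .
$$
If $s=1$, put $\bar v=v_++r$, and let $\Xi''$ be an independent gaussian operator with form $\bar v\|a\|_2^2$. By Jensen's inequality and Theorem \ref{thm:DM},
$$
\E\max_{a\in S_E}g_{\bar v}(\Xi_Ja)\leq\E\max_{a\in S_E}\|(\Xi_J+\Xi'')a\|\leq\sqrt{1+r+\bar v}\,(\ell+b\sqrt d).
$$
The maximum on the left is a $b\sqrt{1+r}$-Lipschitz function of a standard gaussian matrix. Hence, with probability at least $1-e^{-u}$,
$$
\max_{a\in W}g_{v_J(a)}(\Xi_Ja)\leq(1+r+\bar v)\ell+Cb\sqrt u .
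$$

The numbers $r,t_0$ and $\bar v$ are at most $C\Lambda^7\eta$. So in both cases, if $C_2$ is large enough, \eqref{eq:Phi} gives $P_J\leq2e^{-u}$, and then $P_0\leq3e^{-u}$ by \eqref{eq:chain}. By the lower bound in \eqref{eq:Phi}, with high probability $s(g_v(M_0a)-\ell)<\theta$ for every $a\in W$. Combining this with \eqref{eq:start2} for both values of $s$, we conclude that with high probability
$$
\max_{a\in W}\big|\|Da\|-\ell\big|\leq\xi,\qquad\text{where }\xi=C(\Lambda^7\eta\ell+b\sqrt u).
$$

Finally, $W$ is an $\eta$-net and $\eta\leq1/2$. On the same event, $\sup_{a\in S_E}\|Da\|\leq(\ell+\xi)/(1-\eta)$, and therefore
$$
\sup_{a\in S_E}\big|\|Da\|-\ell\big|\leq\xi+\frac{\eta(\ell+\xi)}{1-\eta}\leq2\xi+2\eta\ell .
$$
Dividing by $\ell$ gives \eqref{eq:main}. \qed

\end{document}
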